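\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Navier--Stokes--Voight system]
{Sharp growth rate of the attractor dimension for the 3D Navier--Stokes--Voight equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the attractor of the 3D Navier--Stokes--Voight system as the regularization parameter $\alpha$ tends to zero. On the torus, the largest fractal dimension produced by time-periodic forces with Grashof number $G$ is shown to be of exact order $G^{6/5}\alpha^{-3/10}$. The upper bound also holds in bounded domains and for time-independent forces. For the latter it gives the exact order of the largest Lyapunov dimension on the torus when $C\alpha^{-1/4}\le G\le\alpha^{-1}$.
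\end{abstract}

\section{Introduction}\label{sec1}

A three-dimensional turbulent flow involves too many scales to be computed directly. One therefore often uses a regularized system, in which motions on lengths below some $\sqrt\alpha$ are slowed down or filtered out. Such a system is globally well posed, and the dimension of its attractor counts the degrees of freedom that it retains. A basic question is how fast this number can grow when the regularization is removed.

We answer this question, in the class of time-periodic forces, for the Navier--Stokes--Voight model
\begin{equation}\label{NSV}
\left\{\begin{array}{l}
(1-\alpha\Delta)\partial_tu+(u,\nabla)u-\Delta u+\nabla p=g,\\
\div u=0,\quad u(0)=u_0.
\end{array}\right.
\end{equation}
The units are chosen so that the viscosity is $1$ and $\Omega$ is
\begin{enumerate}
\item the torus $\mathbb T^3=[0,2\pi]^3$, with $u$ and $g$ of zero mean, or
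\item a smooth bounded domain of volume $(2\pi)^3$, with $u|_{\partial\Omega}=0$.
\end{enumerate}
The force is $T$-periodic in time, possibly constant. Its Grashof number is defined through the norm that enters the energy balance:
\begin{equation}\label{Gr}
G^2=\frac1T\int_0^T\|g(t)\|_{-1}^2\,dt,\qquad
\|g\|_{-1}=\sup_{v\in\mathbf H^1,\ \|\nabla v\|=1}(g,v).
\end{equation}
Here $\|\cdot\|$ is the $L_2$-norm and $\mathbf H^1$ is the space of divergence free $H^1$-fields satisfying the above conditions. For a constant force, $G$ is at most a constant times the usual Grashof number built on $\|g\|$.

Global solvability of \eqref{NSV} is due to Oskolkov \cite{Osk}. The attractor dimension for constant forces was estimated in \cite{KT}, and in \cite{CZG}, where the bound grows like $\alpha^{-3/2}$. Ilyin and Zelik \cite{IZ} obtained the rate $\alpha^{-3/4}$ and raised the problem of finding the optimal one. Ilyin, Kalantarov and Zelik \cite{IKZ25} lowered the rate to $\alpha^{-6/13}$,\footnote{In \cite[Theorem 1.1]{IKZ25} this power of $\alpha$ is printed with a plus sign, evidently by misprint.} and pointed out that no lower bounds were known. Sharp two-sided estimates were available for the related damped Euler--Bardina system \cite{IKZ22}.

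In section~\ref{sec2} we prove that the attractor $\mathscr A_\alpha$ satisfies
$$
\dim_F\mathscr A_\alpha\le C\,G^{6/5}\alpha^{-3/10}+1,\qquad \alpha G\le1 .
$$
The main result, proved in sections~\ref{sec3} and~\ref{sec4}, is that this estimate is sharp in both parameters. Let $\mathcal D(\alpha,G)$ be the supremum of $\dim_F\mathscr A_\alpha$ over all $1$-periodic forces on $\mathbb T^3$ with Grashof number at most $G$. Then for small $\alpha$
$$
c\,G^{6/5}\alpha^{-3/10}\le\mathcal D(\alpha,G)\le C\,G^{6/5}\alpha^{-3/10},
\qquad\alpha^{1/5}\le G\le\alpha^{-1}.
$$
In particular, for every fixed $G>0$, however small, the dimension is unbounded as $\alpha\to0$, and its growth rate is exactly $\alpha^{-3/10}$.

In section~\ref{sec5} we turn to constant forces. We show that for $C\alpha^{-1/4}\le G\le\alpha^{-1}$ the same expression is the exact order of the largest Lyapunov dimension, which is the quantity estimated by the volume contraction method.

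We stress what is not proved. The extremal forces are smooth, but they depend on $\alpha$, and the lower bound for the fractal dimension uses their dependence on time. Whether the fractal dimension can be unbounded as $\alpha\to0$ for constant forces with bounded $G$ remains open.

The exponents have a simple meaning. A vortex of size $\sqrt\alpha$ with Reynolds number of order one dissipates energy at the rate $\alpha^{-1/2}$ and can amplify perturbations at the rate $\alpha^{-1}$. A mean dissipation $G^2$ thus pays for a total growth rate $G^2\alpha^{-1/2}$, while viscosity contracts $n$-volumes at the rate $n^{5/3}$. The difficulty is to share the growth among $n$ different modes. We do this by switching on a lattice of about $n$ vortices for a short part of each period.

Lattices of unstable vortices were introduced into dimension estimates, for stationary 2D flows, in \cite{KISZ}. The splitting into Bloch sectors is used as in the lower bounds based on Kolmogorov flows \cite{BV,Liu}. That periodic orbits may have an unstable dimension comparable to a Lyapunov dimension was shown for damped wave equations in \cite{TZ}. The role of concentrated dissipation in bounds for Lyapunov exponents goes back to \cite{Ruelle,Lieb}.

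Finally, in section~\ref{sec6} we construct a compactly supported unstable vortex for the Voight system. The existence of such a vortex is left as an assumption in \cite{IKZ25}.

\section{Attractor of the system and an upper bound}\label{sec2}

Let $A$ be the Stokes operator and $B$ the Navier--Stokes bilinear operator. The eigenvalues of $A$ satisfy $\lambda_j\ge cj^{2/3}$; see \cite{I09} for a domain. We equip $\mathbf H^1$ with the scalar product $(u,v)_\alpha=(u,v)+\alpha(\nabla u,\nabla v)$. Then \eqref{NSV} is the ordinary differential equation
$$
\partial_tu+A(1+\alpha A)^{-1}u+(1+\alpha A)^{-1}B(u,u)=(1+\alpha A)^{-1}g
$$
in $\mathbf H^1$, and its solutions satisfy
\begin{equation}\label{energy}
\partial_t\|u\|_\alpha^2+\|\nabla u\|^2\le\|g\|_{-1}^2 .
\end{equation}
Hence the period map $S:u(0)\mapsto u(T)$ is well defined, smooth and dissipative.

The nonlinear term is bounded from $\mathbf H^1$ to $\mathbf H^{3/2}$, see \cite{IZ}. By variation of constants, $S^mu_0$ is the sum of an exponentially decaying term, a convergent sequence independent of $u_0$, and a term bounded in $\mathbf H^{3/2}$. Therefore $S$ has a compact global attractor $\mathscr A_\alpha$. It consists of the values at $t=0$ of all bounded complete solutions, and for constant $g$ it is the usual attractor.

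We define the Lyapunov dimension by $\dim_L\mathscr A_\alpha=\min\{n\ge1:\ q(n)<0\}$, where
$$
q(n)=\lim_{m\to\infty}\frac1{mT}\ln\sup_{u_0\in\mathscr A_\alpha}\bigl\|\wedge^nDS^m(u_0)\bigr\|.
$$
If a smooth map of a Hilbert space uniformly contracts $n$-volumes on a compact strictly invariant set, then this set has fractal dimension at most $n$ \cite{CI}. Thus $\dim_F\mathscr A_\alpha\le\dim_L\mathscr A_\alpha$.

The next inequality is obtained by Rumin's method \cite{Rumin}.

\begin{proposition}\label{P:rho}
Let $\theta_1,\dots,\theta_n\in\mathbf H^1$ be orthonormal with respect to $(\cdot,\cdot)_\alpha$. Then $\rho=\sum|\theta_j|^2$ and $\mathcal T=\sum\|\nabla\theta_j\|^2$ satisfy
$$
\|\rho\|^2\le C\alpha^{-1/2}\mathcal T .
$$
\end{proposition}

\begin{proof}
In the case of a domain we extend $\theta_j$ by zero. Let $P_E$ be the Fourier projection onto $|k|^2\le E$. By Bessel's inequality and $1+\alpha|k|^2\ge2\sqrt\alpha|k|$,
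$$
\sum_j|P_E\theta_j(x)|^2\le C\int_{|k|^2\le E}\frac{dk}{1+\alpha|k|^2}\le\omega E,
\qquad\omega=C\alpha^{-1/2}.
$$
On the torus the integral is replaced by a sum over $k\ne0$, with the same result. Plancherel's theorem and the triangle inequality now give
$$
\mathcal T=\int\!\!\int_0^\infty\sum_j|(1-P_E)\theta_j|^2\,dE\,dx
\ge\int\!\!\int_0^\infty\bigl(\sqrt\rho-\sqrt{\omega E}\bigr)_+^2\,dE\,dx=\frac{\|\rho\|^2}{6\omega}.
$$
\end{proof}

\begin{theorem}\label{T:up}
For both types of boundary conditions and all $\alpha,T>0$,
$$
\dim_F\mathscr A_\alpha\le\dim_L\mathscr A_\alpha
\le C\,G^{6/5}\alpha^{-3/10}\bigl(1+(\alpha G)^{4/5}\bigr)+1,
$$
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $L_{u(t)}$ be the linearization on a solution $u(t)$, and let $\theta_j$ be as in Proposition~\ref{P:rho}. Then
\begin{multline*}
\sum_j(L_{u(t)}\theta_j,\theta_j)_\alpha=-\mathcal T-\sum_j((\theta_j,\nabla)u,\theta_j)\\
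\le-\mathcal T+\|\rho\|\|\nabla u\|\le-\tfrac12\mathcal T+C\alpha^{-1/2}\|\nabla u\|^2 .
\end{multline*}
The fields $(1+\alpha A)^{1/2}\theta_j$ are orthonormal in $L_2$, so the variational principle gives
$$
\mathcal T\ge\sum_{j\le n}\frac{\lambda_j}{1+\alpha\lambda_j}\ge c\min(n^{5/3},n/\alpha).
$$
By \eqref{energy}, $\int_0^{mT}\|\nabla u\|^2dt\le mTG^2+O(1)$ uniformly on the attractor. Liouville's formula \cite{Temam} therefore yields
$$
q(n)\le-c\min(n^{5/3},n/\alpha)+C\alpha^{-1/2}G^2 .
$$
This is negative for $n>C\max(G^{6/5}\alpha^{-3/10},\alpha^{1/2}G^2)$.
\end{proof}

\section{Lattices of vortices}\label{sec3}

From now on $\Omega=\mathbb T^3$. The substitution $x=\sqrt\alpha\,y$, $t=\alpha s$, $u=U/\sqrt\alpha$ turns \eqref{NSV} into the same system with $\alpha=1$ on a torus of side $2\pi/\sqrt\alpha$. We first consider this system in $\mathbb R^3$.

By a \emph{profile} we mean a real divergence free field $a\in C_0^\infty(\mathbb R^3)$. The equation linearized on $a$ is $\partial_sv=-\Lambda v-\mathcal B_av$, where
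$$
\Lambda=-\Delta(1-\Delta)^{-1},\qquad
\mathcal B_av=(1-\Delta)^{-1}\mathbb P\div(a\otimes v+v\otimes a),
$$
and $\mathbb P$ is the Leray projection, with symbol $\mathbb P(k)$.

We use the Fourier transform $\hat a(k)=(2\pi)^{-3}\int ae^{-ik\cdot y}dy$ and regard $\Lambda$ and $\mathcal B_a$ as operators on $\mathcal H=L_2(\mathbb R^3_k;\mathbb C^3)$. Then $\Lambda$ is the multiplication by $\lambda(k)=|k|^2/(1+|k|^2)$, and $\mathcal B_a$ has the kernel
$$
\beta_a(k,k')V=\frac i{1+|k|^2}\,\mathbb P(k)\bigl[(k\cdot\hat a(k-k'))V+(k\cdot V)\hat a(k-k')\bigr].
$$
The dot product is always bilinear. We have
\begin{equation}\label{ker}
|\beta_a(k,k')|\le C\frac{|k|}{1+|k|^2}(1+|k-k'|)^{-4}.
\end{equation}
The part of $\mathcal B_a$ with $|k|\le M$ is Hilbert--Schmidt and the rest has norm $O(1/M)$. Hence $\mathcal B_a$ is compact.

\begin{proposition}\label{P:vortex}
There is a profile $b$ such that $\mathcal L=-\Lambda-\mathcal B_b$ has an eigenvalue with positive real part.
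\end{proposition}

The proof is given in section~\ref{sec6}. Below, the constants may depend on finitely many profiles and cut-off functions, which are chosen once and for all. They do not depend on $\alpha$, $G$, or the parameters $K$, $h$, $\zeta$ that we now introduce.

Let $K$ be a positive integer and set
$$
h=K\sqrt\alpha .
$$
We always assume that $h$ is small. Let $U(s,\cdot)$ be a smooth family of profiles supported in a fixed ball $B_*$. We extend it periodically in $y$ with period $2\pi/h$ and return to the variables $x,t$. The result is a field $u$ on $\mathbb T^3$ made of $K^3$ disjoint vortices.

Since $U_i=\sum_j\partial_j(y_iU_j)$, the field $u$ has zero mean. It solves \eqref{NSV} with $g=\div F$, where near each vortex
$$
F_{ij}=\alpha^{-1}\bigl[(1-\Delta_y)\partial_s(y_iU_j)-\partial_{y_j}U_i+U_iU_j\bigr].
$$
If the derivatives of $U$ are bounded by fixed constants, this gives
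\begin{equation}\label{cost}
\|g(t)\|_{-1}^2\le\|F(t)\|^2\le CK^3\alpha^{-1/2}.
\end{equation}

The complexified linearization on $u$ preserves each \emph{sector} of divergence free fields
$$
v=h^3\sum_{k\in\Gamma}V(k)e^{ik\cdot y},\qquad
\Gamma=h(\zeta+\mathbb Z^3),\quad\zeta\in K^{-1}\mathbb Z^3 .
$$
We only use $0<|\zeta|<1/4$. The corresponding sectors are mutually orthogonal and consist of fields with zero mean.

To compare a sector with the whole space, we tile $\mathbb R^3$ by cubes of side $h$ centered at the points of $\Gamma$. Let $[k]$ be the center of the cube containing $k$. We define two operators on $\mathcal H$: the multiplication $\Lambda^h$ by $\lambda([k])$, and the compact operator $\mathcal B_a^h$ with kernel $\beta_a([k],[k'])$.

Let $\mathcal H^h\subset\mathcal H$ consist of the functions that are constant on the cubes and satisfy $[k]\cdot V=0$. We identify it with the sector. The Fourier coefficients of a periodized profile $a$ are $h^3\hat a(k)$, so the linearized equation in the sector is the restriction to $\mathcal H^h$ of
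\begin{equation}\label{lin}
\partial_sV=-\Lambda^hV-\mathcal B^h_{U(s)}V .
\end{equation}

Let $M$ be the solution operator of \eqref{lin} over a time $\tau$. By Duhamel's formula, $M-e^{-\tau\Lambda^h}$ is compact, has range in $\mathcal H^h$, and gains a factor $(1+|k|)^{-1}$. Consequently, \emph{the spectrum of $M$ in $|z|>1$ consists of eigenvalues, and the eigenvectors are $H^1$-fields in the sector}.

Let $P_0$ be the multiplication by the indicator of the cube centered at $h\zeta$.

\begin{proposition}\label{P:approx}
For fixed profiles $a,a_1,a_2$,
\begin{gather}
\|\Lambda^h-\Lambda\|+\|\mathcal B^h_a-\mathcal B_a\|\le Ch,\label{conv}\\
\|\mathcal B^h_aP_0\|\le Ch^{3/2},\qquad\|P_0\mathcal B^h_a\|\le Ch^{5/2},\label{weak}\\
\|h^{-4}\mathcal B^h_{a_1}P_0\mathcal B^h_{a_2}-Y(\zeta;a_1,a_2)\|\le Ch.\label{Ylim}
\end{gather}
Here, with $e=\mathbb P(\zeta)k$,
$$
(YV)(k)=-\frac{\hat a_1(k)}{1+|k|^2}\int\bigl[(\zeta\cdot\hat a_2(-k'))(e\cdot V(k'))
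+(e\cdot\hat a_2(-k'))(\zeta\cdot V(k'))\bigr]dk'.
$$
\end{proposition}

\begin{proof}
The functions $\lambda(k)$ and $\mathbb P(k)\otimes k/(1+|k|^2)$ are bounded and Lipschitz, and $\hat a$ is a Schwartz function. Hence shifting the arguments of $\beta_a$ by $O(h)$ changes it by $O(h)(1+|k-k'|)^{-4}$. Schur's test gives \eqref{conv}.

For \eqref{weak} we estimate the Hilbert--Schmidt norms by \eqref{ker}, using that the cube has volume $h^3$ and that $|h\zeta|\le h$.

The operator $\mathcal B^h_{a_1}P_0\mathcal B^h_{a_2}$ has the kernel $h^3\beta_{a_1}([k],h\zeta)\beta_{a_2}(h\zeta,[k'])$. Since $k\cdot\hat a_1(k)=0$, we have, up to errors $O(h)$ in $L_2$,
\begin{align*}
\beta_{a_1}([k],h\zeta)V&=\frac{i\,(k\cdot V)}{1+|k|^2}\,\hat a_1(k),\\
h^{-1}\beta_{a_2}(h\zeta,[k'])V&=i\,\mathbb P(\zeta)\bigl[(\zeta\cdot\hat a_2(-k'))V+(\zeta\cdot V)\hat a_2(-k')\bigr].
\end{align*}
Composing these two expressions gives \eqref{Ylim}.
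\end{proof}

Outside $[-1,0]$ the spectrum of $\mathcal L$ consists of isolated eigenvalues of finite multiplicity. We can therefore fix $0<\sigma_1<\sigma_2$ so that $\mathcal L$ has no spectrum in the strip $\sigma_1\le\Re z\le\sigma_2$, and the Riesz projection $\Pi$ corresponding to $\Re z>\sigma_2$ has finite rank $d\ge1$. The range of $\Pi$ is divergence free, because the range of $\mathcal B_b$ is.

By \eqref{conv}, for small $h$ the operator $\mathcal L^h=-\Lambda^h-\mathcal B_b^h$ has no spectrum in the strip either. Its Riesz projection $\Pi^h$ has rank $d$, and $\|\Pi^h-\Pi\|\le Ch$. For $N\ge0$,
\begin{equation}\label{dich}
\|e^{N\mathcal L^h}(1-\Pi^h)\|\le Ce^{\sigma_1N},\qquad
e^{\sigma_2N}\le\|e^{N\mathcal L^h}\Pi^h\|\le Ce^{CN}.
\end{equation}
The first bound follows from the Dunford integral over a fixed contour in $\Re z\le\sigma_1$. The lower bound holds because the norm dominates the spectral radius.

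\section{Time-periodic forces}\label{sec4}

\begin{theorem}\label{T:main}
There are absolute constants $\alpha_0,c,C>0$ such that for $0<\alpha\le\alpha_0$ and $\alpha^{1/5}\le G\le\alpha^{-1}$
$$
c\,G^{6/5}\alpha^{-3/10}\le\mathcal D(\alpha,G)\le C\,G^{6/5}\alpha^{-3/10}.
$$
The lower bound is attained by a smooth force, for which $\mathscr A_\alpha$ contains an unstable manifold of at least this dimension.
\end{theorem}

We need two auxiliary statements. The first shows that the unstable modes of a vortex can always be coupled to a given long wave.

\begin{proposition}\label{P:total}
There are finitely many pairs of profiles $(a_1^i,a_2^i)$, an open ball $\mathcal O\subset\{0<|\zeta|<1/4\}$ and $\kappa>0$ such that
$$
\max_i\bigl|\Tr\bigl(XY(\zeta;a_1^i,a_2^i)\bigr)\bigr|\ge\kappa\|X\|
$$
for all small $h$, all $\zeta\in\mathcal O$ and all operators $X=\Pi^hX\Pi^h$.
\end{proposition}

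\begin{proof}
Fix $\zeta$ with $0<|\zeta|<1/4$. Suppose that $X=\Pi X\Pi$ and that $\Tr(XY(\zeta;a_1,a_2))=0$ for all profiles $a_1,a_2$. We claim that $X=0$.

Let $X(k',k)$ be the matrix kernel of $X$. Up to sign, the trace equals
$$
\iint\frac{(\zeta\cdot p')(e\cdot w)+(e\cdot p')(\zeta\cdot w)}{1+|k|^2}\,dk\,dk',
\qquad w=X(k',k)p,
$$
where $p=\hat a_1(k)$ and $p'=\hat a_2(-k')$. This is a bilinear form in $(p,p')$ with a square integrable kernel. The complex span of the profiles is dense among divergence free $L_2$-fields. Hence for almost every $(k,k')$ the numerator vanishes for all vectors $p\perp k$ and $p'\perp k'$.

For almost every $(k,k')$ the vectors $\zeta,e,k'$ form a basis. Taking $p'=k'\times e$ and then $p'=k'\times\zeta$, we get $e\cdot w=\zeta\cdot w=0$. Also $k'\cdot w=0$, since the range of $X$ is divergence free. Thus $w=0$, so $X$ vanishes on all divergence free fields. Hence $X=X\Pi=0$, as claimed.

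The space $\{X=\Pi X\Pi\}$ is finite dimensional. So finitely many of the functionals $X\mapsto\Tr(XY)$ already have trivial common kernel on it, and the maximum of their moduli is a norm. The resulting inequality survives, with a smaller constant, a small change of $\zeta$. It also survives the replacement of $\Pi$ by $\Pi^h$, because for $X=\Pi^hX\Pi^h$ the operator $X-\Pi X\Pi$ has rank at most $2d$ and norm at most $Ch\|X\|$.
\end{proof}

The second statement turns a large trace into a large eigenvalue.

\begin{proposition}\label{P:trace}
Let $M=M_0+M_1$, where $\operatorname{rank}M_0\le d$ and $\|M_1\|\le r$. If the spectral radius of $M$ is at most $r$, then
$$
|\Tr M_0|\le4dr\ln(1+\|M_0\|/r).
$$
\end{proposition}

\begin{proof}
For $|z|<1/r$ both $1-zM$ and $1-zM_1$ are invertible. Hence
$$
f(z)=\det\bigl(1-z(1-zM_1)^{-1}M_0\bigr)
$$
has no zeros in this disc. Its logarithm vanishes at $0$ and has derivative $-\Tr M_0$ there. For $|z|\le1/(2r)$ we have $\ln|f(z)|\le d\ln(1+\|M_0\|/r)$. It remains to use the Borel--Carath\'eodory inequality: $|\varphi'(0)|\le2R^{-1}\max_{|z|=R}\Re\varphi$ for analytic $\varphi$ with $\varphi(0)=0$.
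\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In the stated range $G^{6/5}\alpha^{-3/10}\ge1$, so the upper bound follows from Theorem~\ref{T:up}. For the lower bound we first assume that
\begin{equation}\label{regime}
e^{-K^2/5}\le h^5\le h_0^5,
\end{equation}
where $h_0$ is a sufficiently small constant. In particular, $K$ is large.

\emph{Step 1. The flow.} In the variable $s$ the period is $\tau=1/\alpha=K^2/h^2$. Fix a smooth function $\chi$ on $[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Fix $\eta\in C_0^\infty(0,1)$ with $\int\eta=1$. A constant $\delta\in(0,1)$ will be chosen in Step 2. Set
$$
N=K^2/(\sigma_2-\sigma_1),\qquad\tau'=\tau-N-2\delta\ge\tau/2 .
$$
Given profiles $a_1,a_2$, and writing $s'=s-\delta-N$, we define the $\tau$-periodic flow
$$
U(s)=\begin{cases}
\chi(s/\delta)b+\eta(s/\delta)a_1,&0\le s\le\delta,\\
b,&\delta\le s\le\delta+N,\\
(1-\chi(s'/\delta))b+\eta(s'/\delta)a_2,&0\le s'\le\delta,\\
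0,&N+2\delta\le s\le\tau.
\end{cases}
$$
We only use the finitely many \emph{admissible} pairs $(a_1^i,a_2^i)$, $(a_1^i,0)$, $(0,a_2^i)$ and $(0,0)$, where $a_1^i,a_2^i$ come from Proposition~\ref{P:total}.

The corresponding force is smooth and $1$-periodic in $t$. In each period it vanishes outside an interval of length $\alpha(N+2\delta)$. By \eqref{cost},
\begin{equation}\label{budget}
\int_0^1\|g\|_{-1}^2\,dt\le C_1K^5\alpha^{1/2}.
\end{equation}

The solution operator of \eqref{lin} over one period is
$$
M=Q_0\,Q_2(a_2)\,e^{N\mathcal L^h}Q_1(a_1),\qquad Q_0=e^{-\tau'\Lambda^h},
$$
where $Q_1,Q_2$ are the solution operators over the two intervals of length $\delta$. We set
$$
X=e^{N\mathcal L^h}\Pi^h,\qquad M_0(a_1,a_2)=Q_0Q_2(a_2)XQ_1(a_1).
$$

\emph{Step 2. A lower bound for the trace.} Let $\zeta\in\mathcal O$ and $\Delta_j=Q_j(a_j)-Q_j(0)$. By cyclicity of the trace,
\begin{multline}\label{double}
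\Tr\bigl[M_0(a_1,a_2)-M_0(a_1,0)-M_0(0,a_2)+M_0(0,0)\bigr]\\
=\Tr(X\Delta_1Q_0\Delta_2).
\end{multline}
We compute $\Delta_1Q_0\Delta_2$. In this step the constants in $O(\cdot)$ are independent of $\delta$.

Put $\lambda_*=\lambda(h\zeta)\le h^2/16$. Every other point of $\Gamma$ has $|k|\ge3h/4$, and hence $\lambda(k)\ge h^2/2$. Therefore $\tau'\lambda_*\le K^2/16$ and $\tau'(\lambda(k)-\lambda_*)\ge K^2/5$. By \eqref{regime},
\begin{equation}\label{rest}
Q_0=e^{-\tau'\lambda_*}\bigl(P_0+O(h^5)\bigr).
\end{equation}

Consider one of the two short intervals, shifted to $[0,\delta]$. Let $Q(s,s_0)$ and $Q'(s,s_0)$ be the solution operators with and without the term containing $a_j$. Both equal $1+O(\delta)$, and
$$
\Delta_j=-\int_0^\delta\eta(s/\delta)\,Q(\delta,s)\,\mathcal B^h_{a_j}\,Q'(s,0)\,ds=O(\delta).
$$
Comparing $Q$ and $Q'$ with $e^{-s\Lambda^h}$ by Duhamel's formula and using \eqref{weak}, we find
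\begin{align*}
Q'(s,0)P_0&=e^{-s\lambda_*}P_0+O(\delta h^{3/2}),\\
P_0Q(\delta,s)&=e^{-(\delta-s)\lambda_*}P_0+O(\delta h^{5/2}).
\end{align*}
Using \eqref{weak} once more, we obtain
$$
\Delta_1P_0=-\delta\,\mathcal B^h_{a_1}P_0+O(\delta^2h^{3/2}),\qquad
P_0\Delta_2=-\delta\,P_0\mathcal B^h_{a_2}+O(\delta^2h^{5/2}).
$$
Together with \eqref{rest} and \eqref{Ylim} this gives
$$
\Delta_1Q_0\Delta_2=e^{-\tau'\lambda_*}\delta^2h^4\bigl(Y(\zeta;a_1,a_2)+O(\delta+h)\bigr).
$$

We now fix $\delta$, and restrict $h_0$, so that the error $O(\delta+h)$ has norm at most $\kappa/(2d)$. By Proposition~\ref{P:total}, for some $i$ the right-hand side of \eqref{double} has modulus at least $\frac\kappa2\delta^2h^4e^{-K^2/16}\|X\|$. One of the four traces on the left is at least a quarter of this. In view of \eqref{dich}, \eqref{regime} and the choice of $N$, for every $\zeta\in\mathcal O$ there is thus an admissible pair with
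\begin{equation}\label{big}
|\Tr M_0|\ge c\,e^{\sigma_2N-K^2/2}=c\,e^{K^2/2}e^{\sigma_1N}.
\end{equation}

\emph{Step 3. Unstable multipliers.} By \eqref{dich}, we have $\|M_0\|\le Ce^{CN}$ and $\|M-M_0\|\le r:=Ce^{\sigma_1N}$, where we may take $r\ge1$. If the spectral radius of $M$ were at most $r$, Proposition~\ref{P:trace} would give $|\Tr M_0|\le CK^2e^{\sigma_1N}$. For large $K$ this contradicts \eqref{big}. Hence the sector $\zeta$ contains an eigenvector of $M$ with eigenvalue outside the closed unit disc.

The ball $\mathcal O$ contains at least $cK^3$ points of $K^{-1}\mathbb Z^3$, and the number of admissible pairs is fixed. So a single pair serves at least $cK^3$ sectors. For the corresponding force, $u(0)=0$ is a fixed point of $S$, and $DS(0)$ has at least $cK^3$ eigenvalues in $|z|>1$, counted with multiplicity.

The operator $DS(0)$ is a compact perturbation of a strict contraction. Its spectrum in $|z|>1$ is therefore finite and separated from the rest by a circle. By the strong unstable manifold theorem \cite{HPS}, there is a $C^1$ manifold tangent to the corresponding spectral subspace whose points have backward orbits converging to the fixed point. This manifold lies in the attractor, so
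\begin{equation}\label{low}
\dim_F\mathscr A_\alpha\ge cK^3 .
\end{equation}

\emph{Step 4. Choice of $K$.} Let $\varepsilon=\min(h_0^5,C_1^{-1})$ and
$$
K=\bigl\lfloor(\varepsilon G^2\alpha^{-1/2})^{1/5}\bigr\rfloor .
$$
By \eqref{budget}, the Grashof number is at most $G$. Since $\alpha G\le1$, we have $h^5\le\varepsilon\alpha^2G^2\le h_0^5$. Since $G\ge\alpha^{1/5}$, for small $\alpha$ we have $K\ge c\alpha^{-1/50}$, and hence $e^{-K^2/5}\le\alpha^{5/2}\le h^5$. Thus \eqref{regime} holds, and \eqref{low} is the required bound.
\end{proof}

\begin{remark}
The dimension is also unbounded if the force is measured by the time average of its $L_2$-norm. Indeed, the forces constructed above satisfy $\|g(t)\|\le CK^{3/2}\alpha^{-3/4}$, and hence $\int_0^1\|g\|\,dt\le CK^{7/2}\alpha^{1/4}$. Taking $K$ of order $\alpha^{-1/14}$, we get $\dim_F\mathscr A_\alpha\ge c\alpha^{-3/14}$ with $\int_0^1\|g\|\,dt\le1$. We do not claim that this exponent is optimal.
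\end{remark}

\section{Time-independent forces}\label{sec5}

\begin{theorem}\label{T:steady}
There are absolute constants $c,C>0$ with the following property. If $C\alpha^{-1/4}\le G\le\alpha^{-1}$, then there is a smooth time-independent force on $\mathbb T^3$ with Grashof number at most $G$ for which
$$
\dim_L\mathscr A_\alpha\ge c\,G^{6/5}\alpha^{-3/10}.
$$
By Theorem~\ref{T:up}, this order cannot be exceeded.
\end{theorem}

\begin{proof}
We take the stationary lattice $U=b$ and write $\mathcal L^h$ for the linearization in a sector. For small $h$ it has an eigenvalue with real part greater than $\sigma_2$. We shall show that it also has many eigenvalues near zero.

For $v\in L_2(B_*)$ let $F_v=b\otimes v+v\otimes b$. We define an operator $W$ on $L_2(B_*)$ by
$$
Wv(y)=\int e^{ik\cdot y}\,\frac{i\,\mathbb P(k)\hat F_v(k)k}{|k|^2}\,dk .
$$
The frequencies $|k|\le\epsilon$ and $|k|\ge1/\epsilon$ contribute operators of norm $O(\epsilon)$, and the remaining part is Hilbert--Schmidt. Thus $W$ is compact, and the set of $\mu\in\mathbb C$ for which $1+\mu W$ is not invertible is discrete. Multiplying $b$ by a number close to $1$, which does not affect section~\ref{sec3}, we may assume that $1+W$ is invertible. We fix a path from $0$ to $1$ in $\mathbb C$ along which $1+\mu W$ is invertible.

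Let $E=\varepsilon h^{6/5}$, where $\varepsilon$ is a small constant chosen below. Since $\sqrt E\gg h$, the set $\Gamma_E=\{k\in\Gamma:|k|^2\le4E\}$ has $m_E\le CE^{3/2}h^{-3}$ points. Remove from $[E,2E]$ the $E/(4m_E)$-neighborhoods of the numbers $\lambda(k)$, $k\in\Gamma_E$. At least half of the interval remains, and the mean of each function $\varrho\mapsto|\varrho-\lambda(k)|^{-1}$ over the remainder is at most $CE^{-1}\ln(1/h)$. Hence there is $\varrho\in[E,2E]$ with
\begin{equation}\label{circle}
h^3\sum_{k\in\Gamma_E}\frac{|k|}{|\varrho-\lambda(k)|}\le CE\ln(1/h).
\end{equation}
For $k\in\Gamma\setminus\Gamma_E$ and $|z|=\varrho$ we have $\lambda(k)\ge3E$, and so $|z+\lambda(k)|\ge\lambda(k)/3$.

Suppose that $|z|=\varrho$ and that $z$ is an eigenvalue of $-\Lambda^h-\mu\mathcal B^h_b$ in the sector. Then the restriction of the eigenfunction to $B_*$ is a nonzero solution of $(1+\mu W^h(z))v=0$, where
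$$
W^h(z)v(y)=h^3\sum_{k\in\Gamma}e^{ik\cdot y}\,\frac{i\,\mathbb P(k)\hat F_v(k)k}{(1+|k|^2)(z+\lambda(k))}.
$$
We claim that $W^h(z)\to W$ in norm as $h\to0$, uniformly in $\zeta$ and $z$. Indeed, by \eqref{circle} and the line following it, the terms with $|k|\le\epsilon$ contribute an operator of norm at most $CE\ln(1/h)+C\epsilon^2$. By Parseval's identity, the terms with $|k|\ge1/\epsilon$ contribute at most $C\epsilon$. The remaining terms form a Riemann sum that converges uniformly for $\|v\|\le1$.

In the sector, $-\Lambda^h-\mu\mathcal B^h_b$ is a compact perturbation of $-1$. By the above, for small $h$ it has no spectrum on the circle $|z|=\varrho$ for any $\mu$ on the path. The number of eigenvalues inside the circle is therefore the same for $\mu=1$ as for $\mu=0$. It follows that $\mathcal L^h$ has at least
$$
m=\lfloor cE^{3/2}h^{-3}\rfloor=\lfloor c\,\varepsilon^{3/2}h^{-6/5}\rfloor
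$$
eigenvalues with $|z|<2E$. The corresponding root vectors belong to $H^1$ by \eqref{ker}. We fix $\varepsilon$ so small that $2Em\le2c\,\varepsilon^{5/2}\le\sigma_2$. Together with the unstable eigenvalue, we get $m+1$ eigenvalues whose real parts have a nonnegative sum.

For large $K$ there are at least $cK^3$ sectors. So the linearization on the equilibrium has $n\ge cK^3h^{-6/5}$ eigenvalues whose real parts have a nonnegative sum. If they are ordered by decreasing real part, all partial sums are nonnegative as well. Hence $q(j)\ge0$ for all $j\le n$, and
$$
\dim_L\mathscr A_\alpha\ge cK^3h^{-6/5}=cK^{9/5}\alpha^{-3/5}.
$$

Finally, we take $K=\lfloor(\varepsilon'G^2\alpha^{1/2})^{1/3}\rfloor$ with a small constant $\varepsilon'$. By \eqref{cost}, the Grashof number is at most $G$. Moreover, $h^3\le\varepsilon'\alpha^2G^2\le\varepsilon'$ is small, and $K$ is large because $G\ge C\alpha^{-1/4}$. Substituting this $K$ completes the proof.
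\end{proof}

\begin{remark}
At the end point $G=C\alpha^{-1/4}$ the bound is of order $G^{12/5}$, and at $G=\alpha^{-1}$ it is of order $G^{3/2}$. Theorem~\ref{T:steady} shows that in this range no estimate of volume contraction in terms of $\alpha$ and the number \eqref{Gr} can improve on Theorem~\ref{T:up}, even for constant forces.
\end{remark}

\section{Appendix. Construction of an unstable vortex}\label{sec6}

We prove Proposition~\ref{P:vortex}. The vortex is a purely swirling ring, and the instability is centrifugal. As in \cite{ABC}, where a ring without swirl is built from the planar vortex of \cite{Vishik}, we pass to a planar problem by letting the radius of the ring tend to infinity. We write $R=(1-\Delta)^{-1}$.

\begin{proof}[Proof of Proposition~\ref{P:vortex}]
\emph{Step 1. A planar operator.} For a real $\gamma\in C_0^\infty(\mathbb R^2)$ define
$$
Z_\gamma f=\nabla\gamma\cdot R\,\mathbb P\bigl(\gamma\,(Rf)\,e_1\bigr)
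=\sum_{j=1}^2(\partial_j\gamma)\,m_j(D)\,\gamma\,m_0(D)f,
$$
where $m_0=(1+|k|^2)^{-1}$ and $m_j=m_0\,\mathbb P_{j1}(k)$. This is a Hilbert--Schmidt operator on $L_2(\mathbb R^2)$.

Let $f_1,\dots,f_4\in C_0^\infty(\mathbb R^2)$ and $n_1,\dots,n_4\in L_2\cap L_\infty$. In Fourier variables, with $\hat f=(2\pi)^{-2}\int fe^{-iq\cdot x}dx$,
$$
\epsilon^2\Tr\prod_{i=1}^4f_i(\epsilon x)n_i(D)
=\int_{q_1+\dots+q_4=0}\prod_i\hat f_i(q_i)\int\prod_in_i(k+\epsilon p_i)\,dk\,dq,
$$
where the $p_i$ are partial sums of the $q_i$. By continuity of translations in $L_4$ and dominated convergence, this tends to $(2\pi)^{-2}\int\prod f_i\,dx\int\prod n_i\,dk$ as $\epsilon\to0$. For $\gamma_\epsilon(x)=\gamma(\epsilon x)$ with $\gamma\not\equiv0$ it follows that
$$
\Tr Z_{\gamma_\epsilon}^2\to(2\pi)^{-2}\iint\bigl(\gamma\,\nabla\gamma\cdot\mathbb P(k)e_1\bigr)^2m_0(k)^4\,dx\,dk>0 .
$$
By Lidskii's theorem, the trace of a trace class operator is the sum of its eigenvalues. So $Z_\gamma$ has a nonzero eigenvalue $\xi$ for some $\gamma$.

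Replacing $\gamma(x_1,x_2)$ by $\gamma(-x_1,x_2)$ turns $Z_\gamma$ into an operator unitarily equivalent to $-Z_\gamma$. We may therefore assume that $\xi\notin[0,\infty)$. Let $\mathbb D$ be a disc containing the support of $\gamma$. The eigenfunction is supported in $\mathbb D$, and we regard $Z_\gamma$ as an operator on $L_2(\mathbb D)$.

\emph{Step 2. The ring.} In cylindrical coordinates let $x=(r-r_0,z)$ and $a=\gamma(x)e_\theta$. For large $r_0$ this is a profile. On axisymmetric divergence free fields, $\mathcal B_a$ interchanges the azimuthal part $we_\theta$ and the meridional part $v=v_re_r+v_ze_z$:
$$
\mathcal B_a(we_\theta)=-2R\,\mathbb P\Bigl(\frac{\gamma w}re_r\Bigr),\qquad
\mathcal B_av=R\Bigl[\Bigl(v\cdot\nabla\gamma+\frac{\gamma v_r}r\Bigr)e_\theta\Bigr].
$$
For $f\in L_2(\mathbb D)$ we set
$$
we_\theta=R(fe_\theta),\qquad v=R\,\mathbb P\Bigl(\frac{r_0}r\gamma we_r\Bigr),\qquad
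Z^{r_0}f=v\cdot\nabla\gamma+\frac{\gamma v_r}r .
$$
If $Z^{r_0}f=\xi'f$ with $f\ne0$, then $we_\theta$ is an eigenvector of $\mathcal B_a^2$ with eigenvalue $-2\xi'/r_0$.

We claim that $Z^{r_0}\to Z_\gamma$ in norm as $r_0\to\infty$. Since $Z_\gamma$ is compact, it suffices to show that $f_{r_0}\rightharpoonup f$ implies $Z^{r_0}f_{r_0}\to Z_\gamma f$. The functions $w$ and $v$ corresponding to $f_{r_0}$ satisfy
\begin{align*}
\int\Bigl(w\varphi+\nabla_xw\cdot\nabla_x\varphi+\frac{w\varphi}{r^2}\Bigr)\frac r{r_0}\,dx&=\int f_{r_0}\varphi\,\frac r{r_0}\,dx,\\
\int\Bigl(v\cdot\psi+\nabla_xv:\nabla_x\psi+\frac{v_r\psi_r}{r^2}\Bigr)\frac r{r_0}\,dx&=\int\gamma w\psi_r\,dx,
\end{align*}
where $\div_x(rv)=\div_x(r\psi)=0$. Taking $\varphi=w$ and $\psi=v$, we bound the corresponding weighted energies uniformly in $r_0$.

The weight $r/r_0$ tends to $1$ locally in $C^1$. Hence all weak $H^1_{\rm loc}$ limit points of $w$ and $v$ belong to $H^1(\mathbb R^2)$, and the limit of $v$ is divergence free. We pass to the limit with $\varphi\in C_0^\infty(\mathbb R^2)$ and $\psi=(r_0/r)\psi_0$, where $\psi_0\in C_0^\infty(\mathbb R^2)$ is divergence free. The limits are thus the planar solutions $Rf$ and $R\,\mathbb P(\gamma(Rf)e_1)$. By Rellich's theorem the convergence is strong in $L_2(\mathbb D)$, which proves the claim.

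\emph{Step 3. Conclusion.} For large $r_0$ the operator $Z^{r_0}$ has an eigenvalue $\xi'\notin[0,\infty)$ close to $\xi$. Then $\mathcal B_a^2$ has an eigenvalue outside $(-\infty,0]$, so $\mathcal B_a$ has an eigenvalue off the imaginary axis. Changing the sign of $a$ if necessary, we may assume that its real part is negative. This eigenvalue is isolated and of finite multiplicity, and
$$
t^{-1}(-\Lambda-\mathcal B_{ta})\to-\mathcal B_a\quad\text{in norm as }t\to+\infty .
$$
Hence $b=ta$ has the required property for large $t$.
\end{proof}

\end{document}
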